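# On non-stationary threshold autoregressive models of arbitrary order with unknown threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study least-squares estimation of TAR($p$) models without stationarity, with the coefficients, the threshold and the delay all unknown. Recurrence alone is enough for Chan's compound Poisson limit: it holds for a localized least-squares estimator in every recurrent discontinuous model, once the sample size is replaced by the local time at the threshold. For models whose skeleton has unit-root cycles, we prove convergence of the process to Walsh's Brownian motion and find the joint limit law of the ordinary least-squares estimators. The threshold is then estimated at the optimal rate $n^{1/2}$, and the coefficients at the rates $n$, $n^{1/2}$ and $n^{1/4}$.

## 1. Introduction

Threshold autoregressive (TAR) models [20] describe a series whose dynamics change when one of its past values crosses a level. The two-regime model of order $p$ is

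$$Y_t=\begin{cases}\theta_1'Z_t+\varepsilon_t,&\text{if }Y_{t-d}\le r,\\ \theta_2'Z_t+\varepsilon_t,&\text{if }Y_{t-d}>r,\end{cases}\tag{1.1}$$

where $Z_t=(1,Y_{t-1},\dots,Y_{t-p})'$ and $1\le d\le p$. Write $\Delta=\theta_1-\theta_2$, and $\tilde x=(1,x')'$ for $x\in\mathbb R^p$. The model is discontinuous if

$$\Delta'\tilde x\ne0\quad\text{for some }x\text{ with }x_d=r.\tag{1.2}$$

For a stationary discontinuous model, Chan [5] proved that the least-squares estimator (LSE) of $r$ converges at rate $n$ to the minimizer of a compound Poisson process.

Much less is known outside the stationary region. For $p=1$ and known $r$, Pham, Chan and Tong [19] studied consistency of the slopes, and Liu, Ling and Shao [16] found the limit law of a unit or explosive slope. Gao, Tjøstheim and Yin [11] obtained the rate $n^{1/4}$ in the stationary regime of a first-order model, and left the distribution of the threshold estimator open. Threshold estimation under null recurrence is also posed as an open problem in [9]. For higher orders, regulated and kinked Brownian limits are derived in [4, 10]. Those models are continuous at a known threshold and are restricted by joint spectral radius conditions.

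Two recent papers obtain the rate $n^{1/2}$ and a Poisson-type limit, with local time as its intensity, in related problems. Brutsche, Hahn and Rohde [3] treat the volatility threshold of an oscillating Brownian motion. Chen and Stengos [8] treat a regression whose threshold variable is a nearly integrated linear process, with lagged dependent variables excluded. In (1.1) the threshold feeds back into the threshold variable, and the frequency of returns to $r$ is not known in advance.

We allow any $p$, with $\theta_1,\theta_2,r$ and $d$ unknown, in the following cases:

- Case I: the process is recurrent, with no other restriction on its coefficients.
- Case II: the deterministic skeleton has finitely many unit-root cycles and is otherwise stable.

In Case I we obtain Chan's limit law for a localized LSE, and for the ordinary LSE under a growth condition. The proof conditions on the whole path except the exact positions of the observations near $r$. These positions become independent, so no information about return times is needed. Case II includes the whole boundary of the ergodic region when $p=1$. Here we decide recurrence, prove a functional limit theorem, and find the joint limit law of all the ordinary LSEs.

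Section 2 states the results, and Sections 3 and 4 prove them. Section 5 shows that in Case II the rate for $r$ cannot be improved, and that recurrence is necessary for consistency.

Throughout, the $\varepsilon_t$ are i.i.d. and independent of the initial values, with mean zero, variance $\sigma^2$ and $\mathsf E|\varepsilon_t|^q<\infty$ for some $q\ge6$. Their density $f$ is positive, continuous, and monotone in each tail. The letters $C$ and $c$ denote positive constants that may change from line to line.

## 2. Main results

Put $X_t=(Y_t,\dots,Y_{t-p+1})'$ and write (1.1) as $Y_t=F(X_{t-1})+\varepsilon_t$. The Markov chain $\{X_t\}$, with kernel $P$, has a $p$-step density that is bounded below on bounded sets. It is therefore irreducible and aperiodic, and bounded sets are small.

By *recurrent* we mean Harris recurrent. A recurrent chain has an invariant measure $\pi$, unique up to a factor, which is finite on bounded sets and equivalent to Lebesgue measure. The *ratio theorem* [17, Theorem 17.3.2] states that
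$$\sum_{t\le n}g_1(X_t)\Big/\sum_{t\le n}g_2(X_t)\to\pi(g_1)/\pi(g_2)\quad\text{a.s.}$$
for integrable $g_1,g_2$ with $\pi(g_2)\ne0$. It applies equally to functions of finitely many consecutive values.

For a set $\mathcal D\subseteq\mathbb R^p$, define

$$Q_n(\vartheta,s,k)=\sum_{t=p+1}^nI\{X_{t-1}\in\mathcal D\}\big(Y_t-\vartheta_1'Z_tI\{Y_{t-k}\le s\}-\vartheta_2'Z_tI\{Y_{t-k}>s\}\big)^2 .$$

Let $(\hat\theta,\hat r,\hat d)$ minimize $Q_n$ over $|\vartheta_1|,|\vartheta_2|\le n$, over $1\le k\le p$, and over all values $s=Y_{t-k}$ that enter the sum. The choice $\mathcal D=\mathbb R^p$ gives the ordinary LSE. Let $\hat\sigma^2$ be $\min Q_n$ divided by the number of observations used.

### 2.1. Case I

Let $N_n$ count the $t\in(p,n]$ with $X_{t-1}\in\mathcal D$ and $|Y_{t-d}-r|\le1$. We assume one of the following.

**(H1)** $\mathcal D=[-M,M]^p$ with $M>|r|$.

**(H2)** $\mathcal D=\mathbb R^p$, $\int_{|x_d|\le K}|x|^4\pi(dx)<\infty$ for every $K$, and $n^{2/q}\log(n+\max_{t\le n}|Y_t|)=o_{\mathsf P}(N_n)$.

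By Lemma 3.1 below, the restriction of $\pi$ to $\mathcal D$ disintegrates along $x_d=y$ as $\pi_y(dx)\,dy$, with $\pi_y$ finite and weakly continuous at $y=r$. Normalize $\pi$ so that $\nu=\pi_r$ is a probability measure, and define the *local time*

$$\Lambda_n=N_n\big/\pi\{x\in\mathcal D:|x_d-r|\le1\}.$$

Then $\Lambda_n\to\infty$ and $\Lambda_n^{-1}\sum_{t\le n}g(X_t)\to\pi(g)$ a.s. for integrable $g$.

Let $X\sim\nu$ and $\varepsilon\sim f$ be independent, and put $\zeta_\pm=(\Delta'\tilde X)^2\mp2\varepsilon\Delta'\tilde X$. Let $\mathcal P$ be the right-continuous two-sided compound Poisson process with unit rate and $\mathcal P(0)=0$, whose jumps are copies of $\zeta_+$ as one moves right from $0$ and of $\zeta_-$ as one moves left. Under (1.2) the jumps have continuous laws and positive means. Hence $\mathcal P$ attains its minimum on a single interval, whose left endpoint we call $\mathcal M$.

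**Theorem 2.1.** *Suppose that $\{X_t\}$ is recurrent, and that (1.2) and either (H1) or (H2) hold. Then $\mathsf P(\hat d=d)\to1$, $\hat\theta_i\to\theta_i$ in probability, and*

$$\Lambda_n(\hat r-r)\Rightarrow\mathcal M.\tag{2.1}$$

*If $f$ is Gaussian and $0<\alpha<1$, the set*

$$\Big\{s:\ \min_{\vartheta,k}Q_n(\vartheta,s,k)-\min Q_n\le-2\hat\sigma^2\log\big(1-\sqrt{1-\alpha}\big)\Big\}\tag{2.2}$$

*covers $r$ with asymptotic probability at least $1-\alpha$.*

**Remark 2.1.** In a stationary model with $\mathcal D=\mathbb R^p$, $\Lambda_n/n$ tends to the marginal density at $r$, and (2.1) is the limit found in [5]. Under (H1), $\Lambda_n$ may grow arbitrarily slowly. The theorem does not need the regular variation of return times used in [11, 15].

**Remark 2.2.** Truncated least squares for Harris chains appears in [15]. The set (2.2), and the bound behind its coverage, come from Hansen [13]; see also [8]. By Theorem 2.1 this set can be used without knowing whether the model is positive or null recurrent.

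### 2.2. Case II

Write $\theta_i=(\gamma_i,\phi_i')'$, let $A_i$ be the companion matrix with first row $\phi_i'$, and let $\mathbf e=(1,0,\dots,0)'$. In regime $i$ we have $X_t=A_iX_{t-1}+(\gamma_i+\varepsilon_t)\mathbf e$.

A *skeleton path* is a sequence $y_k=A_iy_{k-1}$ in $\mathbb R^p$, where $i=1$ if the $d$th coordinate of $y_{k-1}$ is negative, $i=2$ if it is positive, and either choice is allowed if it is zero. The next condition is a boundary version of the skeleton stability condition of Chan and Tong [6].

**(U)** There are an integer $\ell\ge1$ and finitely many distinct unit vectors $v_j$ (at least one) with the following properties.

1. The path $v_{j,0}=v_j,v_{j,1},\dots$ has no zero coordinate and satisfies $v_{j,\ell}=v_j$. If $i(j,k)$ is the regime used at its $k$th step, then $\Phi_j=A_{i(j,\ell)}\cdots A_{i(j,1)}$ has the simple eigenvalue $1$, and its other eigenvalues lie in the open unit disc.
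2. Along every skeleton path, $y_{k\ell}$ converges to a point of one of the rays $[0,\infty)v_j$.

Let $w_j'\Phi_j=w_j'$ and $w_j'v_j=1$. For $1\le k\le\ell$ put $a_{j,k}=w_j'A_{i(j,\ell)}\cdots A_{i(j,k+1)}\mathbf e$, and extend this periodically in $k$. The drifts are

$$\mu_j=\ell^{-1}\sum_{k=1}^\ell a_{j,k}\gamma_{i(j,k)},\qquad\mu=\max_j\mu_j .$$

The effects of $p$ successive innovations on the state span $\mathbb R^p$, so $a_{j,1},\dots,a_{j,\ell}$ are not all zero.

We now describe the limit when $\mu=0$. Let $\mathcal J=\{j:\mu_j=0\}$. For $j\in\mathcal J$ and $1\le k\le\ell$, take independent standard Brownian motions $B_{j,k}$ in $\mathbb R$ and $B^*_{j,k}$, $B^*$ in $\mathbb R^{p+1}$. Put

$$\beta_j=\sigma\ell^{-1/2}\sum_{k=1}^{\ell}a_{j,k}B_{j,k},\qquad L_j(u)=-\min_{s\le u}\beta_j(s),\qquad R_j=\beta_j+L_j .$$

With the constants $\kappa_j>0$ of Lemma 4.3, the equations

$$\sum_{j\in\mathcal J}T_j(t)=t,\qquad L_j(T_j(t))=\kappa_jL(t)\quad(j\in\mathcal J)\tag{2.3}$$

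a.s. determine continuous non-decreasing processes $T_j$ and $L$, as shown in Section 4. Let $\mathcal K_i=\{(j,k):j\in\mathcal J,\ 1\le k\le\ell,\ i(j,k)=i\}$.

*If $\mathcal K_i\neq\varnothing$*, let $H_i$ be the orthogonal projection onto the span of $\{v_{j,k-1}:(j,k)\in\mathcal K_i\}$. Let $X^j_t$ be the linear periodic autoregression that starts at $0$ and uses regime $i(j,t)$ at time $t$. For $(j,k)\in\mathcal K_i$, the mean and covariance of $(I-H_i)X^j_{t-1}$ converge as $t\to\infty$ along $t\equiv k\pmod\ell$. Call the limits $\bar u_{j,k}$ and $\Omega_{j,k}$, and set

$$z_{j,k}(u)=\begin{pmatrix}1\\ R_j(u)v_{j,k-1}+\bar u_{j,k}\end{pmatrix},\qquad\tilde\Omega_{j,k}=\operatorname{diag}(0,\Omega_{j,k}),$$

$$D_{i,n}=\operatorname{diag}\big(\sqrt n,\ nH_i+\sqrt n(I-H_i)\big),$$

$$\Gamma_i=\frac1\ell\sum_{\mathcal K_i}\int_0^{T_j(1)}\big(z_{j,k}z_{j,k}'+\tilde\Omega_{j,k}\big)du,$$

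$$\Xi_i=\frac\sigma{\sqrt\ell}\sum_{\mathcal K_i}\Big(\int_0^{T_j(1)}z_{j,k}\,dB_{j,k}+\tilde\Omega_{j,k}^{1/2}B^*_{j,k}(T_j(1))\Big).$$

*If $\mathcal K_i=\varnothing$*, which is possible for at most one regime, let $\Sigma_i$ be the integral of $\tilde x\tilde x'$ over regime $i$ with respect to $\pi$. Set

$$D_{i,n}=n^{1/4}I,\qquad\Gamma_i=L(1)\Sigma_i,\qquad\Xi_i=\sigma\Sigma_i^{1/2}B^*(L(1)).$$

**Theorem 2.2.** *Assume (U) and let $\mathcal D=\mathbb R^p$.*

*(i) The chain is positive recurrent if $\mu<0$ and null recurrent if $\mu=0$, and (H2) holds in both cases. If $\mu>0$, then $|Y_t|\to\infty$ with positive probability.*

*(ii) If $\mu=0$ and (1.2) holds, then $\mathsf P(\hat d=d)\to1$, the $\Gamma_i$ are a.s. positive definite, and*

$$\big(\sqrt n(\hat r-r),\ D_{1,n}(\hat\theta_1-\theta_1),\ D_{2,n}(\hat\theta_2-\theta_2)\big)\Rightarrow\big(\mathcal M/L(1),\ \Gamma_1^{-1}\Xi_1,\ \Gamma_2^{-1}\Xi_2\big),$$

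*where $\mathcal M$ is independent of all the Brownian motions.*

**Remark 2.3.** Suppose that only the first lag has a non-zero slope, the delay being arbitrary. The signs along a skeleton path are then eventually periodic, and (U) holds exactly when the largest product of slopes over these sign cycles is one. For $p=1$ this is the whole boundary of the ergodic region $\{\phi_1<1,\phi_2<1,\phi_1\phi_2<1\}$, where part (i) agrees with [7].

For an example of any order, let all slopes be non-negative and both first-lag slopes positive, and let the larger of the two slope sums equal one. The skeleton is then a repeated averaging, and (U) holds with $\ell=1$.

**Remark 2.4.** Take $p=1$, $\theta_2=(0,1)'$, $\phi_1<1$ and $\gamma_1+\phi_1r\ne r$. This is the unit-root setting of [16], now with $r$ and the intercepts estimated. Then

$$\sqrt n(\hat r-r)\Rightarrow\frac{\kappa\,\mathcal M}{\sigma|N|},\qquad\kappa=\int_{x\le r}\big(\gamma_1+(\phi_1-1)x\big)\pi(dx),$$

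where $N$ is standard normal and independent of $\mathcal M$.

Our estimation results do not cover continuous or explosive models. For recurrent models outside (U), such as those with a continuum of neutral directions, Theorem 2.1 applies but we do not obtain the law of $\hat\theta$.

## 3. Proof of Theorem 2.1

We begin with the conditional law of the observations near $r$. Fix $0<\delta\le1$, with $|r|+2\delta<M$ under (H1), and put $J_-=(r-\delta,r]$ and $J_+=(r,r+\delta]$. The value $Y_s$ selects the regime at time $s+d$. Its *neighbours* are

$$\omega_s=(Y_{s-p},\dots,Y_{s-1},Y_{s+1},\dots,Y_{s+p}).$$

Regard $X_{s+d-1}$, $\varepsilon_{s+d}$ and $\prod_{k=0}^pf(Y_{s+k}-F(X_{s+k-1}))$ as functions $x(y,\omega)$, $e(y,\omega)$ and $\varphi(y,\omega)$ of $(Y_s,\omega_s)$. They are continuous in $y$ on each of $J_\pm$, with one-sided limits at $r$.

For $y\in J_\pm$, the condition $x(y,\omega)\in\mathcal D$ depends on $\omega$ only. Let $\lambda(d\omega)$ be the restriction of $\pi(dX_{s-1})\,dY_{s+1}\cdots dY_{s+p}$ to the set where it holds. On this set the invariant measure of $(Y_s,\omega_s)$ is $\varphi(y,\omega)\,dy\,\lambda(d\omega)$, and $\pi_y$ is the image of $\varphi(y,\cdot)\lambda$ under $x(y,\cdot)$.

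**Lemma 3.1.** *We have*

$$\int\sup_{y\in J_\pm}\big\{(1+|x|+|e|)^4\varphi\big\}\,d\lambda<\infty.\tag{3.1}$$

*The measure $\pi_y$ is weakly continuous at $r$, and $\pi_r$ is equivalent to Lebesgue measure on $\mathcal D\cap\{x_d=r\}$ (a point mass if $p=1$). For both signs, the image of $\varphi(r\pm,\cdot)\lambda$ under $(x,e)(r\pm,\cdot)$ is $\pi_r\otimes f$.*

*Proof.* Moving $y$ within $J_\pm$ changes no regime, so it changes each argument of $f$ in $\varphi$ by at most a constant $C$. Let $f^*(u)=\sup_{|h|\le C}f(u+h)$. Positivity, continuity and monotonicity in the tails give

$$f^*(u)\le C'\int_{|h|\le C'}f(u+h)\,dh.\tag{3.2}$$

In particular $\int(1+u^4)f^*(u)\,du<\infty$. Bound every factor of $\varphi$ by $f^*$ at $y=r\pm$. Integrating out $Y_{s+p},\dots,Y_{s+d}$, in this order, then leaves a constant.

The regimes of the remaining factors $k<d$ are determined by $X_{s-1}$. Given $X_{s-1}$, the vector $(Y_s,\dots,Y_{s+d-1})$ is thus an affine function of the innovations, with unit Jacobian. Apply (3.2) to these factors and take the perturbed arguments as new innovations. This moves $X_{s+d-1}$ by a bounded amount. Since $\pi P^d=\pi$, the left side of (3.1) is at most

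$$C\int(1+|x|)^4I\{|x_d-r|\le C,\ \operatorname{dist}(x,\mathcal D)\le C\}\,\pi(dx),$$

which is finite under (H1) or (H2).

The factors $k>d$ integrate to one, and the factor $k=d$ is the density of $e$. The factors $k<d$ are positive and continuous in $y$ across $r$. The other assertions now follow by dominated convergence. ∎

Let

$$\mathcal T=\{t-d:\ p<t\le n,\ X_{t-1}\in\mathcal D,\ Y_{t-d}\in J_-\cup J_+\}.$$

Let $\mathcal T_1,\dots,\mathcal T_{p+1}$ be its residue classes modulo $p+1$. Let $\mathcal T_*$ consist of the *isolated* $s\in\mathcal T$, those for which no coordinate of $\omega_s$ lies in $J_-\cup J_+$.

For any one $\mathcal S$ of these $p+2$ sets, let $\mathcal G(\mathcal S)$ be generated by $\mathcal S$, the side of $r$ on which each $Y_s$, $s\in\mathcal S$, lies, and all the other observations up to time $n+p$. Moving the $Y_s$, $s\in\mathcal S$, within their intervals changes neither $\mathcal S$ nor $\Lambda_n$. Moreover, each factor of the joint density of the sample contains at most one of them. Hence $\Lambda_n$ is $\mathcal G(\mathcal S)$-measurable, and *given $\mathcal G(\mathcal S)$, the $Y_s$, $s\in\mathcal S$, are independent*. Their densities on the respective intervals are

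$$\varphi(y,\omega_s)/\bar\varphi_\pm(\omega_s),\qquad\text{where }\ \bar\varphi_\pm(\omega)=\int_{J_\pm}\varphi(y,\omega)\,dy .$$

For $\lambda$-integrable $g$, the ratio theorem gives

$$\frac1{\Lambda_n}\sum_{s\in\mathcal T:\,Y_s\in J_\pm}\frac{g(\omega_s)}{\bar\varphi_\pm(\omega_s)}\to\int g\,d\lambda\quad\text{a.s.}\tag{3.3}$$

Applying the same theorem to the terms that exceed a large level shows that the largest term of the sum is $o(\Lambda_n)$.

Let $\psi$ be continuous with $|\psi(x,e)|\le C(1+|x|+|e|)^2$, and let $\bar\psi=\int\psi\,d(\nu\otimes f)$. Let $\Psi_+(h)$ and $\Psi_-(h)$ be the sums of $\psi(X_{s+d-1},\varepsilon_{s+d})$ over the $s\in\mathcal T$ with $Y_s\in(r,r+h]$ and $Y_s\in(r-h,r]$, respectively.

**Lemma 3.2.** *For each $\epsilon>0$ and all sufficiently small $\delta$,*

$$\lim_{K\to\infty}\limsup_{n\to\infty}\mathsf P\Big(\sup_{K/\Lambda_n\le h\le\delta}\Big|\frac{\Psi_\pm(h)}{\Lambda_nh}-\bar\psi\Big|>\epsilon\Big)=0.$$

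*Proof.* We may take $\psi\ge0$ and the sign $+$. Given $\mathcal G(\mathcal T_k)$, the contribution of an $s\in\mathcal T_k$ with $Y_s\in J_+$ has mean $\int_r^{r+h}\psi\varphi\,dy/\bar\varphi_+(\omega_s)$.

Apply (3.3) with $g$ equal to the infimum, and then the supremum, of $\psi\varphi$ over $J_+$. By Lemma 3.1, both integrals tend to $\bar\psi$ as $\delta\to0$. So for small $\delta$ and all large $n$, the total of the conditional means is within $\epsilon\Lambda_nh/4$ of $\bar\psi\Lambda_nh$, for every $h\le\delta$.

The same argument with $\psi^2$ shows that, for all large $n$, the conditional variances in $\mathcal T_k$ add up to at most $C\Lambda_nh$ for every $h\le\delta$. This event belongs to $\mathcal G(\mathcal T_k)$. On it, Chebyshev's inequality bounds by $C/(\Lambda_nh)$ the conditional probability that the sum over $\mathcal T_k$ deviates from its mean by more than $\epsilon\Lambda_nh/(4p+4)$.

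Add these bounds over $k$ and over the points $h=\delta(1+\epsilon')^{-l}\ge K/(2\Lambda_n)$. The total is at most $C/K$. For small $\epsilon'$, monotonicity of $\Psi_+$ extends the estimate to all $h$. ∎

Call a statistic *insensitive* if it changes by $o_{\mathsf P}(1)$ whenever $O_{\mathsf P}(1)$ observations, all with neighbours of size $O_{\mathsf P}(1)$, are moved within their intervals $J_\pm$.

**Lemma 3.3.** *Fix $K$, and let $\Pi_n$ consist of the points $(u,\omega)=(\Lambda_n(Y_s-r),\omega_s)$, $s\in\mathcal T$, with $|u|\le K$. As a finite random measure, $\Pi_n$ converges in law to a Poisson process with intensity $du\,\varphi(r\pm,\omega)\lambda(d\omega)$ for $\pm u>0$. If $\Theta_n$ is insensitive and converges in law, then $(\Pi_n,\Theta_n)$ converges jointly and the limits are independent.*

*Proof.* Let $\Pi_n^*$ consist of the points with $s\in\mathcal T_*$, and let $\iota_\delta(\omega)$ be the indicator of isolation. For bounded continuous $g\ge0$, the $\mathcal G(\mathcal T_*)$-conditional mean of the sum of $g$ over the points of $\Pi_n^*$ with $u>0$ is

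$$\frac1{\Lambda_n}\sum_{s\in\mathcal T:\,Y_s\in J_+}\frac{\iota_\delta(\omega_s)}{\bar\varphi_+(\omega_s)}\int_0^Kg(u,\omega_s)\,\varphi(r+u/\Lambda_n,\omega_s)\,du .$$

Bound $\varphi$ by its infimum and supremum over $(r,r+\delta']$, use (3.3), and let $\delta'\to0$. The display converges a.s. to $\int\int_0^Kg\,\iota_\delta\,\varphi(r+,\cdot)\,du\,d\lambda$, and its largest term tends to zero. The negative side is identical.

By conditional independence, the conditional Laplace functional of $\Pi_n^*$ is a product. It therefore converges a.s. to the Laplace functional of the Poisson process with intensity $du\,\iota_\delta\,\varphi(r\pm,\cdot)\,d\lambda$.

Next, redraw each $Y_s$ that contributes to $\Pi_n^*$, independently, from its conditional law restricted to $|y-r|>K/\Lambda_n$. Call the new sample $Y'$. Given $\mathcal G(\mathcal T_*)$, every $Y'_s$ with $s\in\mathcal T_*$ has this restricted law, whether or not it was redrawn. Thus $Y'$ is conditionally independent of $\Pi_n^*$. The conditional Laplace functional has a non-random limit, so $\Pi_n^*$ and $\Theta_n(Y')$ are asymptotically independent. Since $\Pi_n^*$ is tight, $\Theta_n(Y')-\Theta_n(Y)=o_{\mathsf P}(1)$.

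It remains to remove the restriction to isolated points. The same computation, given $\mathcal G(\mathcal T_k)$, bounds the conditional mean number of non-isolated points in the class $\mathcal T_k$. Markov's inequality then gives

$$\limsup_n\mathsf P(\Pi_n\ne\Pi_n^*)\le(p+1)K\sum_\pm\int(1-\iota_\delta)\varphi(r\pm,\cdot)\,d\lambda .$$

This tends to zero with $\delta$, while $\Pi_n$ does not depend on $\delta$ for large $n$. ∎

Let $\mathcal B$ be the class of sets $\mathcal D\cap\{x_k\le s\}\cap\{x_d\le r\}$, $1\le k\le p$, $s\in\mathbb R$, together with those obtained by reversing either or both inequalities. Write $V(B)$ and $S(B)$ for the sums of $Z_tZ_t'$ and $Z_t\varepsilon_t$ over the $t\in(p,n]$ with $X_{t-1}\in B$.

**Lemma 3.4.** $\displaystyle\sup_{B\in\mathcal B,\,|b|\le2n}\big\{2b'S(B)-\tfrac12b'V(B)b\big\}=o_{\mathsf P}(\Lambda_n)$.

*Proof under* (H1). The restriction of $\pi$ to $\mathcal D$ is finite and absolutely continuous. By monotonicity in $s$, the ratio theorem holds uniformly over $\mathcal B$ for the positive and negative parts of $Z_tZ_t'$, $Z_t\varepsilon_t$ and $\varepsilon_t^2$.

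If $\pi(B)\le\epsilon$, the expression in braces is at most $2\sum\varepsilon_t^2I\{X_{t-1}\in B\}\le(2\sigma^2\epsilon+o(1))\Lambda_n$. Uniformly over the sets with $\pi(B)>\epsilon$, we have $V(B)\ge c_\epsilon\Lambda_nI$ for large $n$ and $S(B)=o(\Lambda_n)$, so the expression is $o(\Lambda_n)$. Let $\epsilon\to0$.

*Proof under* (H2). With probability tending to one, $\max_{t\le n}|\varepsilon_t|\le n^{1/q}$. Since $f$ is bounded, we may also assume that $Y_1,\dots,Y_n$ are more than $n^{-3}$ apart. It then suffices to consider $s\in n^{-3}\mathbb Z$ with $|s|\le1+\max_{t\le n}|Y_t|$.

Let $\bar S(B)$ be defined like $S(B)$, with the innovations truncated at $n^{1/q}$ and centred. These are sub-Gaussian with parameter $n^{1/q}$. The self-normalized inequality [1, Theorem 1] states that, with probability at least $1-\epsilon$,

$$\bar S'(V+n^{-2}I)^{-1}\bar S\le2n^{2/q}\log\big\{\epsilon^{-1}\det(I+n^2V)^{1/2}\big\}.$$

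Take $\epsilon=n^{-4}(1+s^2)^{-1}$ and a union bound over $s$ and $k$. By (H2), the left side is $o_{\mathsf P}(\Lambda_n)$ uniformly in $B$. For $|b|\le2n$,

$$2b'\bar S\le\tfrac14b'Vb+1+4\bar S'(V+n^{-2}I)^{-1}\bar S.$$

The centring constant is $O(n^{1/q-1})$, so it adds at most $\frac14b'Vb+o(1)$. ∎

**Proof of Theorem 2.1.** *Consistency.* Let $g_t$ be the fitted minus the true regression function at $X_{t-1}$, and sum over the observations used. Minimality gives $\sum g_t^2\le2\sum g_t\varepsilon_t$. The function $g_t$ is linear in $Z_t$ on each of four sets in $\mathcal B$, so Lemma 3.4 yields

$$\sum g_t^2=o_{\mathsf P}(\Lambda_n),\qquad\sum g_t\varepsilon_t=o_{\mathsf P}(\Lambda_n).\tag{3.4}$$

In particular $\hat\sigma^2\to\sigma^2$ in probability.

Consider two open cubes of side $\delta$, whose centres have $d$th coordinate $r$ and all other coordinates $r-\delta$ and $r+\delta$, respectively. If $\hat d\ne d$ or $|\hat r-r|>\delta$, the hyperplane $\{x_{\hat d}=\hat r\}$ misses one of them. A single $\hat\theta_i$ is then fitted on both halves of that cube, and the ratio theorem gives

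$$\sum g_t^2\ge c\Lambda_n\big(|\hat\theta_i-\theta_1|^2+|\hat\theta_i-\theta_2|^2\big)\ge c\Lambda_n|\Delta|^2/2 .$$

By (3.4), this has probability tending to zero. Hence $\mathsf P(\hat d=d)\to1$ and $\hat r\to r$. Applying (3.4) to a fixed cube inside each regime gives $\hat\theta_i\to\theta_i$.

*Rate.* Let $b_i=\theta_2-\hat\theta_i$, so that $b_1\to-\Delta$ and $b_2\to0$. For $h>0$,

$$Q_n(\hat\theta,r+h,d)-Q_n(\hat\theta,r,d)=\sum\big\{(b_1'Z_t)^2-(b_2'Z_t)^2+2\varepsilon_t(b_1-b_2)'Z_t\big\},\tag{3.5}$$

where the sum runs over the observations used with $r<Y_{t-d}\le r+h$. Apply Lemma 3.2 to the entries of $Z_tZ_t'$ and $Z_t\varepsilon_t$. Outside an event whose probability is small for large $K$, (3.5) is at least $\frac12\Lambda_nh\int(\Delta'\tilde x)^2d\nu>0$ for all $h\in[K/\Lambda_n,\delta]$. The left side of $r$ is treated in the same way. Thus $\Lambda_n(\hat r-r)=O_{\mathsf P}(1)$.

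*Limit law.* By Lemma 3.3, for $|u|\le K$ the difference $Q_n(\hat\theta,r+u/\Lambda_n,d)-Q_n(\hat\theta,r,d)$ has $O_{\mathsf P}(1)$ terms, each with $Z_t$ and $\varepsilon_t$ of size $O_{\mathsf P}(1)$. Replacing $\hat\theta$ by $\theta$ changes it by $o_{\mathsf P}(1)$, uniformly in $u$.

By Lemmas 3.1 and 3.3, the jump locations and jump sizes of the resulting step function converge jointly in law to those of $\mathcal P$ on $[-K,K]$. The levels of $\mathcal P$ are a.s. distinct, and $\hat r$ is the left endpoint of a minimizing step. Letting $K\to\infty$ proves (2.1), and also

$$Q_n(\hat\theta,r,d)-\min Q_n\Rightarrow-\min\mathcal P.$$

*Coverage.* The left side of the last display dominates the statistic in (2.2) at $s=r$, with probability tending to one. For Gaussian $f$ we have $\mathsf E\exp(-\zeta_\pm/2\sigma^2)=1$. The maximal inequality for non-negative martingales, applied to the two independent halves of $\mathcal P$, gives

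$$\mathsf P(-\min\mathcal P<x)\ge(1-e^{-x/2\sigma^2})^2 .$$

Take $x=-2\sigma^2\log(1-\sqrt{1-\alpha})$. ∎

## 4. Proof of Theorem 2.2

The main step is a limit theorem for the process itself. It does not require (1.2). In this section $\mathcal D=\mathbb R^p$.

**Theorem 4.1.** *Assume (U) and $\mu=0$, and let $W(t)=\sum_{j\in\mathcal J}R_j(T_j(t))v_j$. Then*

$$n^{-1/2}\big(X_{\ell[nt/\ell]},\ \Lambda_{[nt]}\big)\Rightarrow(W(t),L(t))\quad\text{on }D[0,1].$$

**Remark 4.1.** The process $W$ is Walsh's Brownian motion [2] on the rays with zero drift, with a variance that depends on the ray. The same limit arises for perturbed random walks on half-lines [18], and the reflection argument below is related to that work. Here the half-lines must first be found inside the $p$-dimensional dynamics.

Choose a norm $\|\cdot\|_j$ on $\ker w_j'$ in which $\Phi_j$ is a strict contraction, and put

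$$\mathcal C_j=\{x:\|x-(w_j'x)v_j\|_j<\epsilon_0\,w_j'x\},\qquad\mathcal C=\bigcup_j\mathcal C_j .$$

For small $\epsilon_0$ these open cones are disjoint, and $w_j'x\asymp|x|$ on $\mathcal C_j$. A skeleton path from a non-zero point of $\overline{\mathcal C_j}$ then has no zero coordinate, follows the regimes $i(j,\cdot)$, and lies in $\mathcal C_j$ after $\ell$ steps.

For a multiple $m$ of $\ell$, *block* $b$ consists of the times $bm<t\le(b+1)m$. Write

$$\xi_b=X_{bm},\qquad E_b=1+\max_{1\le k\le m}|\varepsilon_{bm+k}|,\qquad\eta_{j,b}=\sum_{k=1}^ma_{j,k}\varepsilon_{bm+k}.$$

Throughout block $b$ we have $|X_t|\le C(|\xi_b|+E_b)$. Call the block *quiet* if $E_b\le\delta_0|\xi_b|$.

**Lemma 4.1.** *One can choose $m\ge p$ and $\delta_0>0$ so that every quiet block has the following properties.*

*(a) Either $\xi_{b+1}\in\mathcal C$ or $|\xi_{b+1}|<|\xi_b|/2$.*

*(b) If $\xi_b\in\mathcal C_j$, the block follows the regimes $i(j,\cdot)$, and all coordinates of $X_{bm},\dots,X_{(b+1)m}$ exceed $\max(c|\xi_b|,|r|+1)$ in absolute value. Moreover $\xi_{b+1}\in\mathcal C_j$ and*

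$$w_j'\xi_{b+1}=w_j'\xi_b+m\mu_j+\eta_{j,b}.$$

*Proof.* By (U), every skeleton path with $|y_0|=1$ has some $k$ with $y_{k\ell}\in\mathcal C$ or $|y_{k\ell}|<1/2$. These conditions are open, and the set of such paths is compact in the product topology. So $k$ can be bounded by a fixed $k_0$.

A path with $y_{k\ell}\notin\mathcal C$ was outside $\mathcal C$ at all earlier multiples of $\ell$. By homogeneity, it satisfies $|y_{k\ell}|\le C2^{-k/k_0}$. We can therefore choose $m\ge p$ such that $y_m\in\mathcal C$ or $|y_m|<1/2$ on every such path.

Now take any sequence of blocks with $E_b/|\xi_b|\to0$. Along a subsequence, $(X_{bm+k}/|\xi_b|)_{0\le k\le m}$ converges to the beginning of a skeleton path. Hence (a) and (b) cannot fail for arbitrarily small $\delta_0$. ∎

Fix this $m$. Decrease $\delta_0$ so that $|m\mu_j+\eta_{j,b}|\le w_j'\xi_b/2$ in (b). When $\mu\le0$, define

$$(\mathcal V(x),G(x))=\begin{cases}\big(|x|^4,\ (1+|x|)^4\big),&x\notin\mathcal C,\\ \big((w_j'x)^3,\ (1+|x|)^2\big),&x\in\mathcal C_j,\ \mu_j<0,\\ \big((w_j'x)^{1/2},\ (1+|x|)^{-3/2}\big),&x\in\mathcal C_j,\ \mu_j=0.\end{cases}$$

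**Lemma 4.2.** *If $\mu\le0$, the chain is recurrent and $\pi(G)<\infty$. There is a ball $B_0$ such that $\tau=\min\{b\ge1:\xi_b\in B_0\}$ satisfies*

$$\mathsf E_x\sum_{b<\tau}G(\xi_b)\le C(1+\mathcal V(x)).\tag{4.1}$$

*Proof.* Let $\xi_0=x$ be large. If block $0$ is not quiet, then $|\xi_1|\le CE_0$. The sixth moment gives

$$\mathsf E[E_0^k;\ E_0>\delta_0|x|]\le C(1+|x|)^{k-6},\qquad0\le k\le6.\tag{4.2}$$

So this event contributes $O(|x|^{-2})$ to $P^m\mathcal V(x)$. On a quiet block there are three cases, in which we write $\rho=w_j'x$.

- If $x\notin\mathcal C$, Lemma 4.1(a) gives $\mathcal V(\xi_1)\le|x|^4/16+C|x|^3$.
- If $x\in\mathcal C_j$ and $\mu_j<0$, the contribution is at most $\mathsf E|\rho+m\mu_j+\eta_{j,0}|^3=\rho^3+3m\mu_j\rho^2+O(\rho)$.
- If $x\in\mathcal C_j$ and $\mu_j=0$, then $\mathcal V(\xi_1)\le\rho^{1/2}+\frac12\rho^{-1/2}\eta_{j,0}-c\rho^{-3/2}\eta_{j,0}^2$. On the quiet event, $\eta_{j,0}$ has mean $O(\rho^{-5})$ by (4.2), and its second moment is bounded away from zero.

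Hence $P^m\mathcal V\le\mathcal V-cG+CI_{B_0}$ for a large ball $B_0$. As $\mathcal V(x)\to\infty$, the chain $\{\xi_b\}$ is recurrent [17, Theorem 9.1.8], and so is $\{X_t\}$, with the same invariant measure. Summing the drift inequality up to $\tau$ gives (4.1). Finally, we have the representation [17, Theorem 10.4.9]

$$\pi(g)=\int_{B_0}\pi(dx)\,\mathsf E_x\sum_{b<\tau}g(\xi_b),\tag{4.3}$$

which with (4.1) shows that $\pi(G)<\infty$. ∎

Each slab $\{|x_d|\le K\}$ meets $\mathcal C$ in a bounded set. So Lemma 4.2 gives the moment condition in (H2). This is the only part of (H2) used in Lemma 3.1, and $\Lambda_n$ is therefore well defined.

Suppose now that $\mu=0$. For $j\in\mathcal J$ put

$$h_j(x)=w_j'x\,I\{x\in\mathcal C_j\},\qquad g_j=P^mh_j-h_j,$$

$$\chi_{j,b}=h_j(\xi_{b+1})-h_j(\xi_b)-I\{\xi_b\in\mathcal C_j\}\eta_{j,b}.$$

Call a block *regular* if it is quiet and starts in a cone with zero drift, and *irregular* otherwise. On regular blocks $\chi_{j,b}=0$, and always $|\chi_{j,b}|\le C(|\xi_b|+E_b)$. By (4.2) and the definition of $G$,

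$$\mathsf E\big[(|\xi_b|+E_b)^2I\{b\text{ irregular}\}\mid\xi_b\big]\le CG(\xi_b).\tag{4.4}$$

Thus $\chi_{j,b}$ is integrable under the invariant measure. Its conditional mean is $g_j(\xi_b)$, and $|g_j|\le CG$.

**Lemma 4.3.** *For each $j\in\mathcal J$, the constant $\kappa_j=\pi(g_j)/m$ is positive.*

*Proof.* By optional stopping, (4.1) and dominated convergence,

$$h^*(x):=\lim_{b\to\infty}\mathsf E_x[h_j(\xi_b);\ \tau>b]=h_j(x)+\mathsf E_x\sum_{b<\tau}g_j(\xi_b)-\mathsf E_xh_j(\xi_\tau).$$

Clearly $h^*\ge0$. For $x\in\mathcal C_j$, (4.1) gives $h^*(x)\ge w_j'x-C(w_j'x)^{1/2}-C$, which is positive when $x$ is large. Fatou's lemma gives $h^*(x)\ge\int_{B_0^c}P^m(x,dy)h^*(y)$. Since $P^m$ has a positive density, $h^*>0$ everywhere.

The chain observed at its visits to $B_0$ preserves the restriction of $\pi$ to $B_0$. So when the displayed formula is integrated over $B_0$, the first and last terms cancel. By (4.3), $\pi(g_j)=\int_{B_0}h^*d\pi>0$. ∎

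**Proof of Theorem 4.1.** *Reflection.* For $j\in\mathcal J$, let $\varepsilon^j_1,\varepsilon^j_2,\dots$ list in order the innovations of the blocks that start in $\mathcal C_j$. Every cone is visited infinitely often, and each block is assigned to its list before its innovations are seen. The lists are therefore independent i.i.d. sequences with density $f$. Put

$$\rho^j_l=\sum_{k\le lm}a_{j,k}\varepsilon_k^j,\qquad\bar\rho^j_l=\rho^j_l-\min_{l'\le l}\rho^j_{l'},\qquad n_j(b)=\#\{b'<b:\xi_{b'}\in\mathcal C_j\}.$$

The ratio theorem for blocks, applied to $\chi_{j,b}$, gives

$$h_j(\xi_b)=\rho^j_{n_j(b)}+\kappa_j\Lambda_{bm}+o(\Lambda_{bm})\quad\text{a.s.}\tag{4.5}$$

Let $\varrho_b=o(\Lambda_{bm})$ be the largest absolute remainder in (4.5) up to $b$. Since $h_j\ge0$,

$$\kappa_j\Lambda_{bm}\ge-\min_{l\le n_j(b)}\rho_l^j-\varrho_b .$$

For the reverse inequality, let $b'<b$ be the last block in which $\Lambda$ increased; if there is none, then $\Lambda_{bm}=0$. By Lemma 4.1(b), either $\xi_{b'}\notin\mathcal C_j$ or this block is not quiet. In both cases $h_j(\xi_{b'})\le CE_{b'}$. Use (4.5) at $b'$, together with $\Lambda_{bm}\le\Lambda_{b'm}+C$. Combining the two bounds, we obtain

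$$\Big|\kappa_j\Lambda_{bm}+\min_{l\le n_j(b)}\rho^j_l\Big|\le\varrho_b+C\max_{b'\le b}E_{b'}.$$

Now $\max_{l\le n}|\rho_l^j|=O_{\mathsf P}(\sqrt n)$ and $\max_{b\le n}E_b=o_{\mathsf P}(\sqrt n)$. Since $\kappa_j>0$, it follows that $\Lambda_{nm}=O_{\mathsf P}(\sqrt n)$. Consequently, uniformly in $b\le n$,

$$\kappa_j\Lambda_{bm}=-\min_{l\le n_j(b)}\rho_l^j+o_{\mathsf P}(\sqrt n),\qquad h_j(\xi_b)=\bar\rho^j_{n_j(b)}+o_{\mathsf P}(\sqrt n).\tag{4.6}$$

By (4.4) and the ratio theorem,

$$\sum_{b\le n,\ b\text{ irregular}}(|\xi_b|+E_b)^2=O_{\mathsf P}(\sqrt n).\tag{4.7}$$

In particular, there are $O_{\mathsf P}(\sqrt n)$ irregular blocks.

*The time change.* Donsker's theorem gives $n^{-1/2}\rho^j_{[nu/m]}\Rightarrow\beta_j(u)$, jointly in $j$. The processes $T^n_j(t)=m\,n_j([nt/m])/n$ are asymptotically equicontinuous, and their sum tends to $t$ by (4.7). By (4.6), $n^{-1/2}\Lambda_{[nt]}$ is also tight, and every joint limit point is continuous and solves (2.3).

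To see that the solution is unique, put

$$\tau_j^-(l)=\inf\{u:L_j(u)\ge\kappa_jl\},\qquad\tau_j^+(l)=\inf\{u:L_j(u)>\kappa_jl\}.$$

Any solution has $\tau_j^-(L(t))\le T_j(t)\le\tau_j^+(L(t))$. The intervals $[\sum_j\tau_j^-(l),\sum_j\tau_j^+(l)]$, $l\ge0$, are disjoint, so $t$ determines $L(t)$. The $\tau_j^+$ are independent subordinators and a.s. have no common jump. At most one $T_j(t)$ is thus left undetermined, and $\sum_jT_j(t)=t$ fixes it.

Therefore $T^n_j$, $n^{-1/2}\Lambda_{[nt]}$ and $n^{-1/2}h_j(\xi_{[nt/m]})$ converge jointly to $T_j$, $L$ and $R_j\circ T_j$. As the limits are functions of the $\beta_j$, the convergence is also joint with that of any statistics that converge jointly with the walks $\rho^j$. Since $L_j(u)>0$ for $u>0$, (2.3) forces $L(1)>0$ and $T_j(1)>0$ a.s.

*The transverse component.* Drive the linear process $X^j$ of Section 2.2 by the list $\varepsilon^j$, and put

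$$U_t^j=X_t^j-\big(w_j'X^j_{\ell[t/\ell]}\big)v_{j,t}.$$

Since $\Phi_j$ contracts $\ker w_j'$, the sequence $U^j$ differs by a geometrically small error from a periodically stationary, ergodic linear process with finite sixth moments. In particular $\max_{t\le n}|U_t^j|=o_{\mathsf P}(n^{1/6})$.

If $\xi_b\in\mathcal C_j$ and $l=n_j(b)$, let $e_b=\xi_b-h_j(\xi_b)v_j-U^j_{lm}\in\ker w_j'$. After a regular block, $e_{b+1}=\Phi_j^{m/\ell}e_b$. Every new run of blocks in $\mathcal C_j$, except possibly one starting at $b=0$, follows an irregular block. So (4.7) gives

$$\sum_{b\le n}|e_b|^2=O_{\mathsf P}(n^{1/2})\Big(1+\max_{j,\,t\le nm}|U^j_t|^2\Big)=o_{\mathsf P}(n).\tag{4.8}$$

On a regular block, $X_{bm+k}$ and $X^j_{lm+k}$ obey the same linear recursion. With (4.6) this yields, uniformly in $b\le n$ and $0\le k<m$,

$$X_{bm+k}=\big(\bar\rho^j_l+o_{\mathsf P}(\sqrt n)\big)v_{j,k}+U^j_{lm+k}+O(|e_b|).\tag{4.9}$$

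On irregular blocks, $|X_t|=O_{\mathsf P}(n^{1/4})$ uniformly, by (4.7). Hence $X_{\ell[nt/\ell]}=\sum_jh_j(\xi_{[nt/m]})v_j+o_{\mathsf P}(\sqrt n)$ uniformly in $t\le1$, and the theorem follows. ∎

**Proof of Theorem 2.2(i).** If $\mu<0$, then $G\ge(1+|x|)^2$. So $\pi$ is finite with a finite second moment, $\Lambda_n\asymp n$, and $\max_{t\le n}|Y_t|=O_{\mathsf P}(\sqrt n)$.

If $\mu=0$, then $\Lambda_n/\sqrt n\Rightarrow L(1)>0$, so $\pi$ is infinite. Again $\max_{t\le n}|Y_t|=O_{\mathsf P}(\sqrt n)$, by (4.7)–(4.9). Since $q\ge6$, the growth condition in (H2) holds in both cases.

Finally, let $\mu_j>0$, and start from $x\in\mathcal C_j$ with $\rho=w_j'x$ large. Fix a small $c>0$. By the strong law of large numbers, with probability close to one,

$$\sum_{b'<b}\eta_{j,b'}\ge-\tfrac12(\rho+bm\mu_j)\quad\text{and}\quad E_b\le c(\rho+b)\qquad\text{for all }b.$$

By induction and Lemma 4.1(b), all blocks are then quiet and $w_j'\xi_b\ge\frac12(\rho+bm\mu_j)$. Hence $|Y_t|\to\infty$. Such starting points contain an open set, which is reached with positive probability. ∎

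**Proof of Theorem 2.2(ii).** Let $V_i$ and $S_i$ be the sums of $Z_tZ_t'$ and $Z_t\varepsilon_t$ over the observations in the true regime $i$. We first show that, jointly in $i$ and jointly with $\Lambda_n/\sqrt n\Rightarrow L(1)$,

$$\big(D_{i,n}^{-1}V_iD_{i,n}^{-1},\ D_{i,n}^{-1}S_i\big)\Rightarrow(\Gamma_i,\Xi_i).\tag{4.10}$$

*The case $\mathcal K_i\ne\varnothing$.* Suppose that $t=bm+k$ with $1\le k\le m$, that $\xi_b\in\mathcal C_j$ with $j\in\mathcal J$, and that $i(j,k)=i$. With $l=n_j(b)$, put

$$\bar Z_t=\begin{pmatrix}1\\ n^{-1/2}\bar\rho^j_l\,v_{j,k-1}+(I-H_i)U^j_{lm+k-1}\end{pmatrix}.$$

Put $\bar Z_t=0$ for all other $t$. Then $\bar Z_t$ is determined by the past at time $t-1$. Since $H_iv_{j,k-1}=v_{j,k-1}$, (4.7)–(4.9) give

$$\sum_{t\le n}\big|\sqrt nD_{i,n}^{-1}Z_tI\{t\text{ is in regime }i\}-\bar Z_t\big|^2=o_{\mathsf P}(n).$$

By the Cauchy–Schwarz and Lenglart inequalities, we may replace the left side of (4.10) by $(n^{-1}\sum\bar Z_t\bar Z_t',\ n^{-1/2}\sum\bar Z_t\varepsilon_t)$. These are sums of functions of the lists $\varepsilon^j$, stopped at position $nT_j^n(1)+O(1)$.

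Consider the same sums stopped at position $nu$. The martingale functional central limit theorem [12, Chapter 4] gives, jointly in $(j,k)$,

$$n^{-1/2}\sum_{t\le nu,\ t\equiv k}\varepsilon^j_t\Rightarrow\sigma\ell^{-1/2}B_{j,k}(u),$$

$$n^{-1/2}\sum_{t\le nu,\ t\equiv k}\begin{pmatrix}0\\(I-H_i)U^j_{t-1}-\bar u_{j,k}\end{pmatrix}\varepsilon_t^j\Rightarrow\sigma\ell^{-1/2}\tilde\Omega_{j,k}^{1/2}B^*_{j,k}(u),$$

where congruence is modulo $\ell$. The limits are independent: different pairs $(j,k)$ use different innovations, and the coefficient in the second sum has asymptotic mean zero.

Also $n^{-1/2}\bar\rho^j_{[nu/m]}\Rightarrow R_j(u)$. The ergodic theorem and the convergence of stochastic integrals [14, Theorem 2.2] now give the expressions defining $\Gamma_i$ and $\Xi_i$, with upper limit $u$, as processes in $u$. Substituting $T_j^n(1)\Rightarrow T_j(1)$ proves (4.10) in this case.

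To check definiteness, let $(b_0,b')'$ be a null vector of $\Gamma_i$. Since $R_j$ is not constant on $[0,T_j(1)]$, we have $b'v_{j,k-1}=0$ on $\mathcal K_i$, so $H_ib=0$. Then $0=b'\Omega_{j,k}b$ is a limit of variances of $b'X^j_t$. These are at least $c|b|^2$, because the effects of the last $p$ innovations span $\mathbb R^p$. Thus $b=0$, and then $b_0=0$.

*The case $\mathcal K_i=\varnothing$.* Regime $i$ meets the cones with zero drift in a bounded set. By Lemma 4.2, it has finite measure $\pi_i$, and $\Sigma_i$ is finite and positive definite. By the ratio theorem, $V_i/\Lambda_n\to\Sigma_i$, and the number of observations in the regime is asymptotic to $\pi_i\Lambda_n$.

Take the first $[\pi_il\sqrt n]$ terms $Z_t\varepsilon_t$ from regime $i$, and divide their sum by $n^{1/4}$. This martingale converges, as a process in $l$, to $\sigma\Sigma_i^{1/2}B^*(l)$. The convergence of the conditional variances and the Lindeberg condition both follow from the ratio theorem.

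This sum and the stopped list sums above are martingales in the original time $t$. Their predictable covariation is

$$O_{\mathsf P}\big(n^{-3/4}\cdot n^{1/2}\cdot n^{1/6}\big)=o_{\mathsf P}(1).$$

Indeed, the sum of $|Z_t|$ over the relevant times is $O_{\mathsf P}(\sqrt n)$, and $\max|U^j_t|=o_{\mathsf P}(n^{1/6})$. The multivariate martingale central limit theorem shows that $B^*$ is independent of the other Brownian motions. Substituting $\Lambda_n/\sqrt n\Rightarrow L(1)$ completes (4.10).

*Conclusion.* By part (i), Theorem 2.1 applies. With Lemma 3.3, it shows that the estimated partition misclassifies $O_{\mathsf P}(1)$ observations, each with $Z_t$ and $\varepsilon_t$ of size $O_{\mathsf P}(1)$. The constraint $|\vartheta_i|\le n$ is inactive by consistency. The normal equations therefore read

$$(V_i+O_{\mathsf P}(1))(\hat\theta_i-\theta_i)=S_i+O_{\mathsf P}(1).$$

As $D_{i,n}^{-1}\to0$, (4.10) gives the limits of the $\hat\theta_i$.

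Moving $O_{\mathsf P}(1)$ observations with bounded neighbours within $J_\pm$ changes $V_i$ and $S_i$ by $O_{\mathsf P}(1)$, and leaves $\Lambda_n$ unchanged. So $\Lambda_n/\sqrt n$ and the left side of (4.10) are insensitive. By Lemma 3.3, they are asymptotically independent of the point process that determines $\Lambda_n(\hat r-r)$. Writing $\sqrt n(\hat r-r)=\Lambda_n(\hat r-r)/(\Lambda_n/\sqrt n)$ gives the joint limit. ∎

## 5. A further result on the attainable rate

Let $\mathsf P_s$ denote the law of the model with threshold $s$. The other parameters, the density $f$ and the initial law are fixed and may be known. Condition (U) and the value of $\mu$ do not depend on $s$.

**Theorem 5.1.** *Assume (U), and let $\tilde r_n$ be any estimator based on the observations up to time $n$.*

*(i) If $\mu=0$, then for every $u>0$,*

$$\liminf_{n\to\infty}\ \max_{s\in\{r,\ r+u/\sqrt n\}}\mathsf P_s\big(\sqrt n|\tilde r_n-s|\ge u/2\big)\ge\tfrac12\mathsf Ee^{-uL(1)}>0.$$

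*(ii) If $\mu>0$, then $\tilde r_n$ cannot be consistent at two different values of the threshold.*

*Proof.* (i) The two likelihoods coincide on the event that no $Y_{t-d}$, $t\le n$, lies in $(r,r+u/\sqrt n]$. The two probabilities in the statement therefore add up to at least the $\mathsf P_r$-probability of this event. By Lemma 3.3 with $\Theta_n=\Lambda_n/\sqrt n$, that probability tends to $\mathsf Ee^{-uL(1)}$.

(ii) Let $r'\ne r$. By Theorem 2.2(i), $|Y_t|\to\infty$ with positive $\mathsf P_r$-probability. On this event only finitely many observations fall between $r$ and $r'$, so the likelihood ratio is eventually constant and positive. Hence $\mathsf P_r$ and $\mathsf P_{r'}$ are not mutually singular. An estimator consistent at both would converge a.s. under both along a subsequence, which would make them singular. ∎

Thus, for a discontinuous model satisfying (U), the threshold can be estimated consistently if and only if the process is recurrent. In the null recurrent case, ordinary least squares attains the best possible rate.

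## References

[1] Abbasi-Yadkori, Y., Pál, D. and Szepesvári, C. (2011). Improved algorithms for linear stochastic bandits. *Adv. Neural Inf. Process. Syst.* **24**.

[2] Barlow, M., Pitman, J. and Yor, M. (1989). On Walsh's Brownian motions. *Séminaire de Probabilités XXIII*, 275–293.

[3] Brutsche, J., Hahn, S. and Rohde, A. (2026). Self-organized regime switching in null-recurrent dynamics. arXiv:2604.25368.

[4] Bykhovskaya, A. and Duffy, J.A. (2022). The local to unity dynamic Tobit model. arXiv:2210.02599.

[5] Chan, K.S. (1993). Consistency and limiting distribution of the least squares estimator of a threshold autoregressive model. *Ann. Statist.* **21** 520–533.

[6] Chan, K.S. and Tong, H. (1985). On the use of the deterministic Lyapunov function for the ergodicity of stochastic difference equations. *Adv. Appl. Probab.* **17** 666–678.

[7] Chan, K.S., Petruccelli, J.D., Tong, H. and Woolford, S.W. (1985). A multiple-threshold AR(1) model. *J. Appl. Probab.* **22** 267–279.

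[8] Chen, C. and Stengos, T. (2026). Threshold regression with a nearly integrated threshold variable. arXiv:2610.39871.

[9] Chigansky, P. and Kutoyants, Y. (2011). Estimation in threshold autoregressive models with correlated innovations. arXiv:1108.1536.

[10] Duffy, J.A., Mavroeidis, S. and Wycherley, S. (2025). Cointegration with occasionally binding constraints. arXiv:2211.09604.

[11] Gao, J., Tjøstheim, D. and Yin, J. (2013). Estimation in threshold autoregressive models with a stationary and a unit root regime. *J. Econometrics* **172** 1–13.

[12] Hall, P. and Heyde, C.C. (1980). *Martingale Limit Theory and Its Application*. Academic Press.

[13] Hansen, B.E. (2000). Sample splitting and threshold estimation. *Econometrica* **68** 575–603.

[14] Kurtz, T.G. and Protter, P. (1991). Weak limit theorems for stochastic integrals and stochastic differential equations. *Ann. Probab.* **19** 1035–1070.

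[15] Li, D., Tjøstheim, D. and Gao, J. (2016). Estimation in nonlinear regression with Harris recurrent Markov chains. *Ann. Statist.* **44** 1957–1987.

[16] Liu, W., Ling, S. and Shao, Q.-M. (2011). On non-stationary threshold autoregressive models. *Bernoulli* **17** 969–986.

[17] Meyn, S. and Tweedie, R.L. (2009). *Markov Chains and Stochastic Stability*, 2nd ed. Cambridge Univ. Press.

[18] Pavlyukevich, I. and Pilipenko, A. (2023). Walsh's Brownian motion and Donsker scaling limits of perturbed random walks. arXiv:2310.10809.

[19] Pham, D.T., Chan, K.S. and Tong, H. (1991). Strong consistency of the least squares estimator for a non-ergodic threshold autoregressive model. *Statist. Sinica* **1** 361–369.

[20] Tong, H. (1990). *Non-linear Time Series: A Dynamical System Approach*. Oxford Univ. Press.
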